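\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, xypic}
\usepackage{hyperref}
\usepackage{enumitem}
\setenumerate{label=\textnormal{(\arabic*)}}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Ring}{\mathsf{Ring}}
\newcommand{\cRing}{\mathsf{cRing}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\NSet}{\mathsf{NSet}}
\newcommand{\NTop}{\mathsf{NTop}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}

\numberwithin{equation}{section}
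\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[A noncommutative spectrum and the rank condition]{A functorial noncommutative spectrum\\ and the rank condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reyes has asked for a category of noncommutative sets in which the Zariski spectrum extends to a functor on all rings. We construct such a category and such a functor, together with its Zariski topology. We prove that the spectrum is nonempty for every ring satisfying the rank condition, and so for all nonzero noetherian, PI, or stably finite rings. We then show that this is the best possible outcome. Take any category of noncommutative sets or spaces in which a function to $\{0,1\}^2$ is determined by its two coordinates. Every extension of the Zariski spectrum with values in that category is empty on all properly infinite rings, such as the endomorphism ring of an infinite-dimensional vector space. Thus all matrix rings over $R$ can be given nonempty spectra if and only if $R$ satisfies the rank condition.
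\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Prologue: the search for a spectrum functor}

The prime spectrum of a commutative ring depends functorially on the ring, and it is empty only when the ring is zero. No set-valued extension to noncommutative rings keeps both properties. Using the Kochen--Specker Theorem~\cite{KS}, Reyes~\cite{R12} proved that every functor $\Ring\op \to \Set$ extending $\Spec$ is empty on $\M_n(\C)$ for $n \geq 3$. Ben-Zvi, Ma, and Reyes~\cite{BMR} replaced $\C$ with an arbitrary ring. Van den Berg and Heunen~\cite{BH} carried the obstruction over to locales, toposes, and quantales.

These results led Reyes~\cite[Subsection~1.1]{R21} to formulate the central problem of \emph{functorial spectral theory}. It asks for a category $\mathfrak{S}$ of noncommutative sets, a fully faithful functor $J \colon \Set \to \mathfrak{S}$, and a functor $\Sigma$ for which the square
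\begin{equation}\label{eq:square}
\begin{split}
\xymatrix{
\cRing\op \ar[r]^-{\Spec} \ar@{^{(}->}[d] & \Set \ar[d]^{J} \\
\Ring\op \ar[r]^-{\Sigma} & \mathfrak{S}
}
\end{split}
\end{equation}
commutes up to natural isomorphism, and which does not degenerate as the set-valued functors do. The same paper proposes the finite dual coalgebra as an approximate solution for algebras with many finite-dimensional representations. That construction sees only closed points, and it does not make the square commute. The functorial spectrum of Bambozzi, Capoferri, and Murro~\cite{BCM} also differs from $\Spec$ on commutative rings. For the analogous problem about the Gelfand spectrum, Heunen and Reyes~\cite{HR} ruled out von Neumann algebras as the function algebras of noncommutative sets. The survey~\cite{R24} reports only negative results on~\eqref{eq:square} itself.

In this paper we solve the problem for a very large class of rings. We also prove that, under a mild hypothesis on $J$, no choice of $\mathfrak{S}$ does better.

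\subsection{Extensionality and the rank condition}

Let $J$ be a functor from $\Set$ or from $\Top$ to an arbitrary category $\mathfrak{S}$. A \emph{spectrum functor} for $J$ is a functor $\Phi \colon \Ring\op \to \mathfrak{S}$ with isomorphisms $\Phi(C) \cong J(\Spec C)$ that are natural in the commutative ring $C$. Let $\two = \{0,1\}$; in the topological case it carries the Sierpi\'nski topology, in which $\{1\}$ is open. We say that $\Phi(R)$ is \emph{empty} if the constant functions $0$ and $1$ agree on it, that is, if the two composites
\[
\Phi(R) \longrightarrow \Phi(\Z) \cong J(\Spec \Z) \rightrightarrows J(\two)
\]
are equal.

If nothing is asked of $J$ beyond full faithfulness, then one can complete~\eqref{eq:square} by freely adjoining limits to $\Set$ (Proposition~\ref{prop:formal}). At the other extreme, if $J$ preserves limits then the Kochen--Specker obstruction returns~\cite{BH}. Preservation of products has two halves. The existence half says that any two functions on a noncommutative set can be observed jointly, which quantum theory denies. The uniqueness half says only that a joint observation, when there is one, is determined by its components. We keep the smallest instance of the second half.

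\begin{definition}
The functor $J$ is \emph{extensional} if the two morphisms $J(\two \times \two) \rightrightarrows J(\two)$ induced by the projections are jointly monic.
\end{definition}

\begin{example}
The following functors are extensional, and in each case an empty spectrum is the zero coalgebra or the one-element algebra.
\begin{enumerate}
\item The linearization functor $\Set \to \Coalg$ of~\cite{R21}. A coalgebra map $Q \to k[\two \times \two]$ is a family of orthogonal idempotents $e_{ij} \in Q^*$ with sum $1$, and $e_{ij} = (e_{i0}+e_{i1})(e_{0j}+e_{1j})$.
\item The functors $Y \mapsto k^Y$ and $Y \mapsto \ell^\infty(Y)$, with values in the opposite of a category of rings, topological algebras, or operator algebras. This covers Kornell's quantum sets~\cite{Kor}.
\item The power set functor, with values in the opposite of the category of orthomodular lattices or of partial Boolean algebras.
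\item The functor sending a space to its open sets, with values in the opposite of the category of bounded lattices or of unital quantales.
\end{enumerate}
In the last three cases, the algebra attached to $\two \times \two$ is generated by the two copies of the algebra attached to $\two$.
\end{example}

A ring $R$ satisfies the \emph{rank condition} if, for every $n \geq 1$, the free module $R^n$ cannot be generated by fewer than $n$ elements. Equivalently, an identity matrix $I_n$ over $R$ is never the product of an $n \times m$ and an $m \times n$ matrix with $m<n$; see~\cite[Section~1C]{Lam}. The condition holds for every nonzero ring that is one-sided noetherian, PI, or stably finite. It also holds for every ring admitting a homomorphism to one of these, such as a group algebra or any Hopf algebra over a field.

\begin{theorem}\label{thm:existence}
There exist a category $\NSet$, a fully faithful extensional functor $J \colon \Set \to \NSet$, and a spectrum functor $\Sigma \colon \Ring\op \to \NSet$ such that $\Sigma(R)$ is nonempty for every ring $R$ satisfying the rank condition. The same holds with $\Top$ in place of $\Set$.
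\end{theorem}

The category $\NSet$ is elementary, and its definition makes no reference to rings. An object is a family of sets connected by transition relations, in the way that the orthonormal bases of a Hilbert space are connected by non-orthogonality. The spectrum of $\M_d(k)$ turns out to be the algebraic version of a $d$-level quantum system.

A ring $R$ is \emph{properly infinite} if the module $R \oplus R$ is isomorphic to a direct summand of $R$. Examples are the endomorphism ring of an infinite-dimensional vector space, the Leavitt algebras $L_k(1,n)$ for $n \geq 2$, and the ring of bounded operators on an infinite-dimensional Hilbert space.

\begin{theorem}\label{thm:obstruction}
Let $J$ be an extensional functor from $\Set$ or $\Top$ to any category, and let $\Phi$ be a spectrum functor for $J$. Then $\Phi(R)$ is empty for every properly infinite ring $R$.
\end{theorem}

This obstruction cannot come from the Kochen--Specker Theorem, since Theorem~\ref{thm:existence} assigns nonempty spectra to matrix algebras. Together the two theorems give an exact answer for any ring taken along with its matrix rings.

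\begin{corollary}\label{cor:main}
For a ring $R$, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $R$ satisfies the rank condition;
\item $\Sigma(\M_n(R))$ is nonempty for every $n \geq 1$;
\item for some extensional $J$ and some spectrum functor $\Phi$ for $J$, the object $\Phi(\M_n(R))$ is nonempty for infinitely many $n$.
\end{enumerate}
\end{corollary}

\subsection{Outline of the paper}

Section~\ref{sec:sets} defines noncommutative sets and the functor $\Sigma$. It also shows that $\Sigma(R)$ is nonempty as soon as the elements of $R$ can be given support idempotents in some nonzero ring.

Section~\ref{sec:existence} constructs these idempotents. We let $R$ act on an object of an abelian category in which Fitting's Lemma has been forced to hold, and we use the rank condition to show that this object is nonzero. We then describe $\Sigma(R)$ for artinian rings and prove a Nullstellensatz for noetherian rings.

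Section~\ref{sec:obstruction} proves Theorem~\ref{thm:obstruction} by a finite matrix computation and deduces Corollary~\ref{cor:main}. It ends by examining what happens when extensionality is weakened or dropped.

\section{Noncommutative sets and the spectrum}\label{sec:sets}

In this section we construct the square~\eqref{eq:square}. Rings are associative and unital, and subrings and homomorphisms respect the unit. For an element $a$ of a commutative ring $C$, we write $D(a) \subseteq \Spec C$ for the set of primes not containing $a$, and $V(a)$ for its complement.

\subsection{Sets with many charts}

\begin{definition}
A \emph{noncommutative set} $X$ is a nonempty family of sets $(X_i)_{i \in I}$, called \emph{charts}, with a symmetric relation $\sim$ on their disjoint union such that:
\begin{itemize}
\item[(N1)] two elements of the same chart are related if and only if they are equal;
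\item[(N2)] if $x \sim z$, then every chart contains an element $y$ with $x \sim y \sim z$.
\end{itemize}
\end{definition}

Taking $x=z$ in~(N2) shows that if one chart is nonempty then all are. If the relation between any two charts is the graph of a function, then the axioms describe a single set presented several times. The orthonormal bases of a Hilbert space, with $x \sim y$ meaning $\langle x,y \rangle \neq 0$, give an example that is not of this kind; there~(N2) follows from Parseval's identity.

Describing a quantum system by its measurements and an orthogonality relation goes back to Foulis and Randall~\cite{FR}. Abramsky and Barbosa~\cite{AB} use exclusivity graphs in a similar spirit, as duals of partial Boolean algebras. Axiom~(N2) is the path consistency condition from the theory of constraint satisfaction~\cite{Mon}.

Let $X$ and $Y$ be noncommutative sets. For functions $f \colon X_i \to Y_j$ and $g \colon X_{i'} \to Y_{j'}$ between charts, write $f \approx g$ if $x \sim x'$ implies $f(x) \sim g(x')$ for all $x \in X_i$ and $x' \in X_{i'}$. We claim that
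\begin{equation}\label{eq:transitive}
f \approx f' \approx g \implies f \approx g \qquad \text{if $f$ and $f'$ have the same target chart.}
\end{equation}
Indeed, given related elements $x$ and $z$ in the domains of $f$ and $g$, choose $y$ in the domain of $f'$ with $x \sim y \sim z$. Then $f(x) = f'(y) \sim g(z)$. In particular, $\approx$ is an equivalence relation on the functions into a fixed chart of $Y$.

\begin{definition}
A \emph{morphism} $f \colon X \to Y$ is given by a function $f_j \colon X_{\alpha(j)} \to Y_j$ for each chart $Y_j$, defined on some chart of $X$, such that $f_j \approx f_{j'}$ for all $j,j'$. Two such families $f$ and $f'$ give the same morphism if $f_j \approx f'_j$ for all $j$.
\end{definition}

The composite of $f$ with $g = (g_k \colon Y_{\beta(k)} \to Z_k)$ is the family $(g_k \circ f_{\beta(k)})$. If $f$ and $f'$ give the same morphism, then $f_j \approx f'_{j'}$ for all $j,j'$ by~\eqref{eq:transitive}, so composition is independent of representatives. We obtain a category $\NSet$. Let $J(Y)$ be the noncommutative set whose only chart is the set $Y$.

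\begin{proposition}\label{prop:J}
The functor $J \colon \Set \to \NSet$ is fully faithful and extensional. The constant morphisms $0,1 \colon X \to J(\two)$ agree if and only if the charts of $X$ are empty.
\end{proposition}

\begin{proof}
A morphism $X \to J(Y)$ is represented by a function from a chart of $X$ to $Y$. Two functions represent the same morphism exactly when they take equal values at related elements. If $X$ has one chart, this means that they are equal. If $Y = \two \times \two$, the condition can be checked in each coordinate separately. The constants $0$ and $1$ on a chart satisfy the condition exactly when that chart is empty.
\end{proof}

\subsection{The spectrum functor}

Let $R$ be a ring. A \emph{consistent system of primes} of $R$ is a noncommutative set with one chart $X_C \subseteq \Spec C$ for each commutative subring $C \subseteq R$, such that
\begin{equation}\label{eq:agree}
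\p \in X_C, \quad \p' \in X_{C'}, \quad \p \sim \p' \quad \implies \quad \p \cap C' = \p' \cap C.
\end{equation}
The system with empty charts is consistent. Given any nonempty collection of consistent systems, we can take the union of their charts over each $C$ and the union of their relations. The result again satisfies (N1), (N2), and~\eqref{eq:agree}. This justifies the following definition.

\begin{definition}
The \emph{spectrum} $\Sigma(R)$ is the largest consistent system of primes of $R$. Its chart over $C$ is denoted $\Sigma(R)_C$.
\end{definition}

The sets $\Spec C$ form a diagram under the restriction maps $\Spec C' \to \Spec C$ for $C \subseteq C'$. This is the algebraic form of the spectral presheaf of Isham and Butterfield~\cite{IB}. Its limit in $\Set$ is the set of prime partial ideals studied in~\cite{R12}.

\begin{proposition}\label{prop:limit}
The inclusions $\Sigma(R)_C \subseteq \Spec C$ exhibit $\Sigma(R)$ as the limit in $\NSet$ of the objects $J(\Spec C)$. Consequently $\Sigma$ is a spectrum functor for $J$.
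\end{proposition}

\begin{proof}
The inclusions form a cone by~\eqref{eq:agree}. Consider any cone with vertex $Y$, represented by functions $f_C \colon Y_{\alpha(C)} \to \Spec C$. Let $X_C$ be the image of $f_C$, and declare that $f_C(y) \sim f_{C'}(y')$ whenever $y \sim y'$. Axioms (N1) and (N2) are inherited from $Y$. The functions $y \mapsto f_C(y) \cap C'$ and $y' \mapsto f_{C'}(y') \cap C$ both represent the morphism $Y \to J(\Spec (C \cap C'))$ of the cone, so~\eqref{eq:agree} holds. Thus $(X_C)$ is a consistent system, and it is contained in $\Sigma(R)$. This means that $(f_C)$ defines a morphism $Y \to \Sigma(R)$. It is the only morphism inducing the cone, because a morphism is determined by the classes of its components.

For a homomorphism $\phi \colon R \to R'$, the composites
\[
\Sigma(R') \to J(\Spec \phi(C)) \to J(\Spec C)
\]
form a cone and so define $\Sigma(\phi)$. Functoriality follows from uniqueness. If $R$ is commutative then it is its own largest commutative subring, so the projection $\Sigma(R) \to J(\Spec R)$ is an isomorphism. This isomorphism is natural by the definition of $\Sigma(\phi)$.
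\end{proof}

In particular, the morphisms from a one-point set to $\Sigma(R)$ are the prime partial ideals of $R$. The theorems of~\cite{R12, BMR} therefore say that the spectrum of an $n \times n$ matrix ring has no \emph{classical} points for $n \geq 3$.

\begin{remark}\label{rem:top}
Define $\NTop$ in the same way as $\NSet$, with charts that are topological spaces and morphisms whose components are continuous. Give each $\Sigma(R)_C$ the subspace topology from $\Spec C$. The proofs of Propositions~\ref{prop:J} and~\ref{prop:limit} then apply without change. They yield a fully faithful extensional functor $\Top \to \NTop$ and a spectrum functor that has the same underlying charts as $\Sigma$.
\end{remark}

\subsection{Points from idempotents}

It remains to find nonempty consistent systems. The next lemma replaces Parseval's identity in an arbitrary ring. It is akin to the fact that operator solutions of a constraint system pass local consistency tests~\cite{AKS, BZ}. By a \emph{Boolean algebra in} a ring $T$ we mean a set of commuting idempotents that contains $1$ and is closed under products and under $e \mapsto 1-e$. Joins are given by $e \vee f = e+f-ef$.

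\begin{lemma}\label{lem:boolean}
Let $(B_i)$ be a nonempty family of Boolean algebras in a ring $T$, and let $Y_i$ be the set of ultrafilters of $B_i$. Write $u \to v$ if $ef \neq 0$ for all $e \in u$ and $f \in v$, and write $u \sim v$ if $u \to v$ or $v \to u$. Then $(Y_i)$ is a noncommutative set.
\end{lemma}

\begin{proof}
Distinct ultrafilters of one Boolean algebra contain complementary idempotents, which gives~(N1). For~(N2), suppose that $u \to w$ and let $B$ be a member of the family. Since $u$ and $w$ are closed under products of their commuting elements, the sets
\[
I = \{b \in B \mid eb = 0 \text{ for some } e \in u\}, \qquad
I' = \{b \in B \mid bg = 0 \text{ for some } g \in w\}
\]
are ideals of $B$. Suppose that $b \vee b' = 1$, where $eb = 0$ and $b'g = 0$ with $e \in u$ and $g \in w$. Then $eg = e(b+b'-bb')g = 0$, contradicting $u \to w$. So $I \cup I'$ generates a proper ideal, and some ultrafilter $v$ of $B$ is disjoint from it. This says that $u \to v \to w$.
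\end{proof}

The relations in the next definition are those of Joyal's presentation of the Zariski spectrum (see~\cite[V.3]{Joh}), imposed only on commuting elements.

\begin{definition}
A \emph{support} on $R$ with values in a ring $T$ is a function $\eps$ from $R$ to the idempotents of $T$ such that $\eps(0)=0$, $\eps(1)=1$, and, whenever $ab=ba$,
\[
\eps(ab) = \eps(a)\eps(b) \qquad \text{and} \qquad \eps(a+b)\,(1-\eps(a))(1-\eps(b)) = 0.
\]
\end{definition}

The first equation forces $\eps(a)$ and $\eps(b)$ to commute. So for each commutative subring $C \subseteq R$, the set $\eps(C)$ generates a Boolean algebra $B_C$ in $T$. Let $Y = (Y_C)$ be the noncommutative set given by Lemma~\ref{lem:boolean}.

\begin{proposition}\label{prop:support}
The functions on the charts $Y_C$ given by
\[
u \longmapsto \p_u = \{a \in C \mid \eps(a) \notin u\}
\]
define a morphism $Y \to \Sigma(R)$. If $a \in C$ and $\eps(a) \neq 0$, then some prime in $\Sigma(R)_C$ does not contain $a$. In particular, $\Sigma(R)$ is nonempty if $T \neq 0$.
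\end{proposition}

\begin{proof}
The axioms for a support show that $\p_u$ contains $0$ but not $1$, that it is closed under sums, and that it contains a product exactly when it contains one of the factors. So $\p_u$ is a prime ideal.

Let $C \subseteq C'$, and let $u \in Y_C$ and $v \in Y_{C'}$ be related. If $e \in u$ then $1-e \notin v$, so that $e \in v$. Hence $u = v \cap B_C$ and $\p_u = \p_v \cap C$. Our functions therefore form a cone, and the proof of Proposition~\ref{prop:limit} shows that they define a morphism to $\Sigma(R)$. Finally, a nonzero $\eps(a)$ belongs to some ultrafilter $u$, and then $a \notin \p_u$. The last assertion is the case $a=1$.
\end{proof}

\section{Rings with nonempty spectrum}\label{sec:existence}

We now construct a support with values in a nonzero ring for every ring that satisfies the rank condition. The model is the Fitting decomposition of a matrix into an invertible part and a nilpotent part.

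\subsection{Supports from Fitting decompositions}

\begin{lemma}\label{lem:fitting}
Let $X$ be an object of an abelian category, let $T = \End(X)$, and let $\rho \colon R^{\N} \to T$ be a ring homomorphism. For $a \in R$ put $\theta_a = \rho\big((a^{2^n})_{n \geq 0}\big)$. Suppose that
\[
\im \theta_a = \im \theta_a^2 \quad \text{and} \quad \ker \theta_a = \ker \theta_a^2 \qquad \text{for all } a \in R.
\]
Then $X = \im \theta_a \oplus \ker \theta_a$, and the projections $\eps(a)$ onto the first summands form a support on $R$. Every element of $T$ that commutes with $\theta_a$ also commutes with $\eps(a)$.
\end{lemma}

\begin{proof}
The two hypotheses say that the endomorphism of $\im \theta_a$ induced by $\theta_a$ is epic and monic. It is therefore invertible, and the decomposition follows. Note that $\eps(a)$ is the unique idempotent $e$ such that $\theta_a$ is a unit of the ring $eTe$, since any such $e$ has the same image and kernel as $\theta_a$. An endomorphism commuting with $\theta_a$ preserves its image and kernel, so it commutes with $\eps(a)$. Clearly $\eps(0)=0$ and $\eps(1)=1$.

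Suppose that $ab=ba$. Then $\theta_a$, $\theta_b$, $\eps(a)$, and $\eps(b)$ all commute with one another. It follows that $\theta_{ab} = \theta_a\theta_b$ is a unit of $eTe$ for $e = \eps(a)\eps(b)$, so $\eps(ab) = \eps(a)\eps(b)$.

Each term in the binomial expansion of $(a+b)^{2^{n+1}}$ is a multiple of $a^{2^n}$ or of $b^{2^n}$. Therefore
\[
\eps(a+b) \in T\theta_{a+b}^2 \subseteq T\theta_a + T\theta_b.
\]
Right multiplication by $(1-\eps(a))(1-\eps(b))$ annihilates both $\theta_a$ and $\theta_b$, so it annihilates $\eps(a+b)$.
\end{proof}

\subsection{Counting generators}

Let $K$ be the Grothendieck group of the finitely presented left $R$-modules under direct sum. Let $K^+$ be the set of elements
\[
[L]-[M]+[N], \qquad \text{where } L \to M \to N \to 0 \text{ is exact.}
\]
This is a submonoid of $K$ that contains the class of every finitely presented module. We write $x \leq y$ if $y-x \in K^+$. Closely related ordered groups are studied by Hung and Li~\cite{HL}. The rank condition enters our construction only through the next lemma.

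\begin{lemma}\label{lem:count}
If $R$ satisfies the rank condition, then $-[R] \notin K^+$.
\end{lemma}

\begin{proof}
For a finitely generated module $M$, let $g(M)$ be its least number of generators, and set $\gamma(M) = \inf_{r \geq 1} g(M^r)/r$. We first show that every exact sequence $L \overset{\iota}{\to} M \overset{\pi}{\to} N \to 0$ of such modules satisfies
\begin{equation}\label{eq:gamma}
\gamma(M) \leq \gamma(L \oplus N).
\end{equation}

Let $(\alpha,\beta) \colon P \to L \oplus N$ be a surjection from a free module, and lift $\beta$ to $\beta' \colon P \to M$. For $k \geq 1$ consider the map
\[
P^{k+1} \to M^k, \qquad (x_0,\dots,x_k) \mapsto \big(\beta'(x_{j-1}) + \iota\alpha(x_j)\big)_{j=1}^k.
\]
Given $m_1,\dots,m_k \in M$, put $m_{k+1}=0$ and choose $x_0$ with $\beta(x_0) = \pi(m_1)$. Suppose that $x_{j-1}$ has been chosen with $\beta(x_{j-1}) = \pi(m_j)$. Then $m_j - \beta'(x_{j-1}) = \iota(l_j)$ for some $l_j \in L$, and we can choose $x_j$ with $\alpha(x_j) = l_j$ and $\beta(x_j) = \pi(m_{j+1})$. This shows that the map is onto, so $g(M^k) \leq (k+1)\,g(L \oplus N)$. Applying this bound to the sum of $r$ copies of the sequence gives
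\[
\gamma(M) \leq \frac{k+1}{k} \cdot \frac{g((L \oplus N)^r)}{r}
\]
for all $k$ and $r$, which proves~\eqref{eq:gamma}.

Now suppose that $-[R] = [L]-[M]+[N]$ for an exact sequence as above. Then $M \oplus Z \cong L \oplus N \oplus R \oplus Z$ for some finitely presented $Z$. After adding $Z$ to both $L$ and $M$, we may assume that $M \cong L \oplus N \oplus R$. Adding $R^{j+1}$ to both $L$ and $M$ and using~\eqref{eq:gamma}, we find that
\[
\gamma(M \oplus R^{j+1}) \leq \gamma(L \oplus R^{j+1} \oplus N) = \gamma(M \oplus R^j)
\]
for all $j \geq 0$. Thus $\gamma(M \oplus R^j) \leq \gamma(M) < \infty$ for all $j$. But the rank condition gives $\gamma(M \oplus R^j) \geq \gamma(R^j) = j$, a contradiction.
\end{proof}

\subsection{Forcing Fitting's Lemma}

We recall some standard facts about additive functors from finitely presented left $R$-modules to abelian groups; see~\cite{Aus} or~\cite[Section~10.2]{Pre}. Write $h_M = \Hom_R(M,-)$. A functor $F$ is \emph{finitely presented} if it is the cokernel of a morphism $h_M \to h_L$. The finitely presented functors are closed under kernels and cokernels. They form an essentially small abelian category $\cA$, in which every $h_M$ is projective.

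By the Yoneda Lemma, a presentation of $F$ comes from a map $L \to M$. If $N$ is the cokernel of this map, we obtain a projective resolution
\[
0 \to h_N \to h_M \to h_L \to F \to 0.
\]
Define $\chi(F) = [L]-[M]+[N] \in K^+$. Schanuel's Lemma and the Yoneda Lemma show that every resolution of this form gives the same element of $K$. The Horseshoe Lemma then shows that $\chi$ is additive on short exact sequences. In particular, $\chi(F') \leq \chi(F)$ whenever $F'$ is a subquotient of $F$. Numerical versions of this Euler characteristic appear in work of Crawley-Boevey~\cite{CB}.

\begin{theorem}\label{thm:support}
Every ring $R$ satisfying the rank condition has a support with values in a nonzero ring.
\end{theorem}

\begin{proof}
Let $\cA^{\N}$ be the abelian category of sequences of objects of $\cA$, with termwise morphisms. Call a sequence $(F_n)$ \emph{summable} if there is an integer $c \geq 0$ such that
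\[
\chi(F_0) + \dots + \chi(F_m) \leq c\,[R] \qquad \text{for all } m \geq 0.
\]
Because $\chi$ is additive and takes values in $K^+$, the summable sequences are closed under subobjects, quotients, and extensions. So they form a Serre subcategory $\cN$. The quotient category $\cA^{\N}/\cN$ is abelian, the quotient functor is exact, and the objects that it sends to zero are those of $\cN$~\cite[Chapter~III]{Gab}.

Let $U \cong h_R$ be the functor that sends a module to its underlying group. Let $X$ be the image in $\cA^{\N}/\cN$ of the constant sequence $(U)$. If this sequence were summable, we would have $(c+1)[R] \leq c[R]$ for some $c$, contrary to Lemma~\ref{lem:count}. Thus $X \neq 0$, and $T = \End(X)$ is a nonzero ring.

Left multiplication gives a ring homomorphism $R \to \End(U)$. Acting termwise, we obtain a homomorphism $\rho \colon R^{\N} \to T$. Fix $a \in R$, and let $P_n$ and $Q_n$ be the image and kernel of $a^{2^n}$ acting on $U$. The $P_n$ decrease and the $Q_n$ increase, so the following sums telescope:
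\begin{align*}
\sum_{n=0}^m \chi(P_n/P_{n+1}) &= \chi(P_0/P_{m+1}) \leq [R], \\
\sum_{n=0}^m \chi(Q_{n+1}/Q_n) &= \chi(Q_{m+1}/Q_0) \leq [R].
\end{align*}
Hence the inclusions $(P_{n+1})_n \subseteq (P_n)_n$ and $(Q_n)_n \subseteq (Q_{n+1})_n$ become isomorphisms in the quotient category. By exactness, they become the inclusions $\im \theta_a^2 \subseteq \im \theta_a$ and $\ker \theta_a \subseteq \ker \theta_a^2$. Lemma~\ref{lem:fitting} now provides a support with values in $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Propositions~\ref{prop:J} and~\ref{prop:limit} provide $J$ and $\Sigma$. Theorem~\ref{thm:support} and Proposition~\ref{prop:support} show that $\Sigma(R)$ is nonempty. The topological version follows from Remark~\ref{rem:top}.
\end{proof}

\subsection{Picturing artinian and noetherian rings}

By~(N2) and~\eqref{eq:agree}, the charts of $\Sigma(R)$ and the relations between them are all obtained by restriction from those of the maximal commutative subrings. For artinian rings these can be written down.

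\begin{proposition}\label{prop:artinian}
Let $R$ be a right artinian ring. For each maximal commutative subring $C$, the chart $\Sigma(R)_C$ is all of $\Spec C$, and it is in bijection with the set of primitive idempotents of $C$. Points $e$ and $f$ of two such charts are unrelated if and only if $ef=fe=0$.
\end{proposition}

\begin{proof}
Choose $n$ such that $m = 2^n$ is at least the length of $X = R_R$. Let $\rho \colon R^{\N} \to R = \End(X)$ be the $n$th projection. Lemma~\ref{lem:fitting} applies, and it gives a support $\eps$ with values in $R$ that fixes every idempotent.

Let $a \in C$. The idempotent $\eps(a)$ and the inverse of $a^m$ in $\eps(a)R\eps(a)$ both commute with $C$, so they lie in $C$ by maximality. Therefore $a$ and $\eps(a)$ lie in the same primes of $C$. Furthermore, $B_C$ is the Boolean algebra of all idempotents of $C$, which is finite because $R_R$ has finite length. It follows that $u \mapsto \p_u$ is a bijection from the ultrafilters of $B_C$ onto $\Spec C$, and that these ultrafilters correspond to the primitive idempotents of $C$.

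Proposition~\ref{prop:support} now shows that $\Sigma(R)_C = \Spec C$, and that $e \sim f$ if $ef \neq 0$ or $fe \neq 0$. Suppose instead that $ef=fe=0$ and $e \sim f$. By~(N2) and~\eqref{eq:agree}, the commutative subring generated by $e$ and $f$ has a prime that contains neither of them. This is impossible because their product is zero.
\end{proof}

For $R = \M_d(k)$, every basis of $k^d$ thus gives a chart with $d$ points, and these charts are connected by non-orthogonality of idempotents. This matches the interpretation of $\M_d(k)$ in~\cite{R21} as the observables of a $d$-level quantum system.

Now let $R$ be right noetherian. For each prime ideal $P$, Goldie's Theorem embeds $R/P$ in a simple artinian ring $Q(R/P)$~\cite[Chapter~6]{GW}. So every prime, whatever its codimension, contributes a morphism $\Sigma(Q(R/P)) \to \Sigma(R)$ from one of the objects just described. These morphisms suffice to detect all elements that are not nilpotent.

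\begin{corollary}
Let $R$ be right noetherian, and let $a$ belong to a commutative subring $C$. Then $a$ lies in every prime of $\Sigma(R)_C$ if and only if $a$ is nilpotent. Equivalently, $\Sigma(R)_C$ is dense in $\Spec C$.
\end{corollary}

\begin{proof}
Nilpotent elements of $C$ lie in every prime. For the converse, recall that $R$ has finitely many minimal primes and that their intersection is nilpotent~\cite[Chapter~3]{GW}. If $a$ is not nilpotent, its image in some $Q(R/P)$ is therefore not nilpotent. Compose $R \to Q(R/P)$ with the support from the previous proof. The result is a support on $R$ with $\eps(a) \neq 0$, and Proposition~\ref{prop:support} applies.
\end{proof}

\section{Rings with empty spectrum}\label{sec:obstruction}

Throughout this section, $J$ is a functor from $\Set$ or $\Top$ to some category and $\Phi$ is a spectrum functor for $J$. We will show that in a properly infinite ring, certain open sets stay fixed under more inner automorphisms than one would expect. Extensionality transfers this invariance to an idempotent, and the spectrum then collapses.

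\subsection{Elements that define the same open set}

Let $C$ be a commutative subring of $R$, and let $a \in C$. The characteristic function of $D(a)$ induces a morphism
\[
\sigma(a) \colon \Phi(R) \to \Phi(C) \cong J(\Spec C) \to J(\two).
\]
Comparing $C$ with the subring generated by $a$ shows that $\sigma(a)$ does not depend on $C$. Write $a \equiv b$ if $\sigma(a) = \sigma(b)$. By definition, $\Phi(R)$ is empty exactly when $0 \equiv 1$.

\begin{lemma}\label{lem:rules}
The equivalence relation $\equiv$ has the following properties.
\begin{itemize}
\item[\textnormal{(E1)}] If $a \equiv b$ and $w$ is a unit, then $waw^{-1} \equiv wbw^{-1}$.
\item[\textnormal{(E2)}] If $w$ is a unit that commutes with $a$, then $aw \equiv a$.
\end{itemize}
Suppose further that $J$ is extensional, and that $(a,b)$ and $(a',b')$ are commuting pairs with $a \equiv a'$ and $b \equiv b'$. Then:
\begin{itemize}
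\item[\textnormal{(E3)}] $ab \equiv a'b'$;
\item[\textnormal{(E4)}] $a \vee b \equiv a' \vee b'$ if all four elements are idempotent.
\end{itemize}
\end{lemma}

\begin{proof}
Naturality gives $\sigma(\phi(a)) = \sigma(a) \circ \Phi(\phi)$ for every automorphism $\phi$ of $R$, which proves~(E1). For~(E2), note that $D(aw) = D(a)$ in the spectrum of the subring generated by $a$, $w$, and $w^{-1}$.

A commuting pair $(a,b)$ gives a morphism $\Phi(R) \to J(\two \times \two)$ with coordinates $\sigma(a)$ and $\sigma(b)$. By extensionality, $(a',b')$ gives the same morphism. Composing it with $J(\min)$ proves~(E3), and composing it with $J(\max)$ proves~(E4). Note that both $\min$ and $\max$ are continuous maps $\two \times \two \to \two$.
\end{proof}

For $a \in R$, define
\[
G(a) = \{w \in R^\times \mid waw^{-1} \equiv a\}.
\]
By~(E1), this is a subgroup of $R^\times$ that depends only on the equivalence class of $a$. It contains every unit that commutes with $a$. When (E3) holds, we have
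\begin{equation}\label{eq:intersect}
G(a) \cap G(b) \subseteq G(ab) \qquad \text{whenever } ab=ba.
\end{equation}

An \emph{$n$-frame} in $R$ is a list of pairs $(u_i,v_i)$, for $1 \leq i \leq n$, with $v_iu_j = \delta_{ij}$. The elements $u_iv_i$ are then orthogonal idempotents. A ring is properly infinite exactly when it has a $2$-frame. In that case the pairs $(u_2^{i-1}u_1,\ v_1v_2^{i-1})$ give an $n$-frame for every $n$.

A $3$-frame determines a map
\begin{equation}\label{eq:corner}
\M_3(R) \to R, \qquad (m_{ij}) \mapsto \sum_{i,j} u_i m_{ij} v_j + \Big(1 - \sum_i u_iv_i\Big),
\end{equation}
which preserves products and the identity. Once a frame is fixed, we use a matrix to denote its image under~\eqref{eq:corner}. For $i \neq j$, the elementary matrix $E_{ij}(r)$ then denotes the unit $1+u_irv_j$. We also write $g_i = 1-u_iv_i$, so that $g_1 = \diag(0,1,1)$ and $g_3 = \diag(1,1,0)$.

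The next lemma uses only (E1) and (E2). Its proof rests on the algebraic form of the Halmos dilation of an isometry~\cite{Hal}.

\begin{lemma}\label{lem:shear}
Fix a $3$-frame in $R$. Let $x,z,s,t \in R$ satisfy $ts=1$ and $zx=sz$. Then $E_{31}(rz) \in G(\diag(x,1,1))$ for every $r \in R$.
\end{lemma}

\begin{proof}
The matrices
\[
W = \begin{pmatrix} s & 1-st \\ 0 & t \end{pmatrix}
\qquad \text{and} \qquad
\begin{pmatrix} t & 0 \\ 1-st & s \end{pmatrix}
\]
are mutually inverse. Put $a = \diag(x,1,1)$. The unit $\diag(1,W)$ commutes with $a$, so (E2) gives $a \equiv \diag(x,W)$. The equation $zx=sz$ shows that $E_{21}(z)$ commutes with $\diag(x,W)$. Hence $E_{21}(z) \in G(a)$. Since $E_{32}(r)$ commutes with $a$, it also lies in $G(a)$. The group $G(a)$ therefore contains
\[
E_{32}(r)\,E_{21}(z)\,E_{32}(r)^{-1}E_{21}(z)^{-1} = E_{31}(rz). \qedhere
\]
\end{proof}

\subsection{Properly infinite rings}

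We will apply Lemma~\ref{lem:shear} to two elements with product zero. They are modeled on multiplication by $x$ and by $y$ on the coordinate ring $k[x,y]/(xy)$ of a pair of crossing lines.

\begin{lemma}\label{lem:frame}
Suppose that $J$ is extensional. Then $g_1 \equiv 1$ for every $3$-frame in $R$.
\end{lemma}

\begin{proof}
The ring $R$ is properly infinite, so it also has a $4$-frame $(s_i,t_i)$. Put $f_i = s_it_i$, and define
\[
x = s_1(1-f_2), \qquad y = s_2(1-f_1), \qquad h = 1-f_1-f_2.
\]
Since $f_is_j = \delta_{ij}s_j$, we have
\[
xy=yx=0, \qquad (1-f_2)x = s_1(1-f_2), \qquad (1-f_1)y = s_2(1-f_1).
\]
We also have $h = h(1-f_2) = h(1-f_1)$. By Lemma~\ref{lem:shear}, for every $r \in R$ the unit $E_{31}(rh)$ lies in both $G(\diag(x,1,1))$ and $G(\diag(y,1,1))$. These two diagonal matrices commute, and their product is $g_1$. So $E_{31}(rh) \in G(g_1)$ by~\eqref{eq:intersect}.

The same argument applies to $h' = 1-f_3-f_4$. Because $1 = h + (f_1+f_2)h'$, we conclude that $E_{31}(1) \in G(g_1)$.

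So far we have used only properties (E1)--(E3) of the relation $\equiv$. These properties remain true when $\equiv$ is viewed as a relation on $R\op$, and the sets $G(a)$ do not change. The pairs $(v_i,u_i)$ form a $3$-frame in $R\op$. This frame has the same idempotent $g_1$, and its unit $E_{31}(1)$ is the element $1+u_1v_3$ of $R$. So the argument also gives $E_{13}(1) \in G(g_1)$.

The group $G(g_1)$ now contains the signed permutation matrix $E_{13}(1)E_{31}(-1)E_{13}(1)$, which conjugates $g_1$ to $g_3$. Thus $g_1 \equiv g_3$, and (E4) yields
\[
g_1 = g_1 \vee g_1 \equiv g_1 \vee g_3 = 1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Fix a $3$-frame $(u_i,v_i)$ in $R$, and put $e = \sum u_iv_i$ and $g=1-e$. Applying Lemma~\ref{lem:frame} to reorderings of the frame gives $g_i \equiv 1$ for each $i$. By~(E3), we have $g = g_1g_2g_3 \equiv 1$.

Now replace the pair $(u_1,v_1)$ with
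\[
u_1' = g + u_1e, \qquad v_1' = g + ev_1.
\]
Because $gu_j = v_jg = 0$ for all $j$, we have $v_1'u_1' = g+e = 1$ and $v_1'u_j = v_ju_1' = 0$ for $j=2,3$. So we obtain another $3$-frame, and Lemma~\ref{lem:frame} gives
\[
g' := 1-u_1'v_1' = e - u_1ev_1 \equiv 1.
\]
But $gg' = g'g = 0$. A final application of~(E3) gives $0 \equiv 1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The matrix form of the rank condition shows that it passes from $R$ to $\M_n(R)$. So (a)$\implies$(b) follows from Theorem~\ref{thm:existence}, and (b)$\implies$(c) is clear.

Suppose that (a) fails. Then $R^{m+1}$ is isomorphic to a direct summand of $R^m$ for some $m$. Hence $R^{n+1}$ is isomorphic to a summand of $R^n$ for every $n \geq m$, and by iteration so is $R^{2n}$. This makes $\M_n(R)$ properly infinite for every $n \geq m$, and (c) fails by Theorem~\ref{thm:obstruction}.
\end{proof}

\subsection{Further discussion}

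There are natural functors that fail to be extensional, because a joint probability distribution is not determined by its marginals. One sends a set to the convex set of its finitely supported probability measures. Another sends a set to its power set, viewed in the opposite of the category of effect algebras. Both satisfy a weaker condition. Call a functor $J$ on $\Set$ \emph{weakly extensional} if the morphisms $J(\{1,2,3\}) \rightrightarrows J(\two)$ induced by the characteristic functions of $\{1\}$ and $\{2\}$ are jointly monic. Even this condition prevents a spectrum from being nonempty on all nonzero rings.

\begin{theorem}\label{thm:weak}
Suppose that $J$ is weakly extensional. If $R \cong R \oplus R$ as right modules, then $\Phi(R)$ is empty.
\end{theorem}

\begin{proof}
Let $g$ be an idempotent, and let $b$ satisfy $bg=gb=0$. The spectrum of the subring generated by $b$ and $g$ is partitioned into $D(b)$, $D(g)$, and $V(b+g)$. This partition gives a morphism $\Phi(R) \to J(\{1,2,3\})$, which is determined by any two of its three characteristic functions. So if $(b',g')$ is a second such pair, then
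\begin{equation}\label{eq:two of three}
\text{any two of} \quad b \equiv b', \quad g \equiv g', \quad b+g \equiv b'+g' \quad \text{imply the third.}
\end{equation}
In particular, equivalent idempotents have equivalent complements.

Consider a decomposition $1 = e_1+e_2+e_3$ into orthogonal idempotents with $e_iR \cong R$. It comes from a $3$-frame with $u_iv_i = e_i$, and for this frame~\eqref{eq:corner} is a ring isomorphism. Suppose that $ts=1$, and put $b = \diag(s,0,0)$. For every $r \in R$, the unit $E_{31}(r(1-st))$ commutes with $b$. It also lies in $G(b+g_1)$, by Lemma~\ref{lem:shear} with $x=s$ and $z=1$. So it lies in $G(g_1)$ by~\eqref{eq:two of three}. For a $2$-frame $(s_i,t_i)$ we have
\[
1 = (1-s_1t_1) + s_1t_1(1-s_2t_2),
\]
and it follows that $E_{31}(1) \in G(g_1)$. Passing to the opposite ring as in Lemma~\ref{lem:frame}, we get $E_{13}(1) \in G(g_1)$ and then $g_1 \equiv g_3$. Taking complements and using symmetry, we conclude that $e_1 \equiv e_2 \equiv e_3$.

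Now write $1 = f_1+f_2+f_3+f_4$ with orthogonal idempotents satisfying $f_iR \cong R$. Merging any two of them gives a decomposition of the kind just considered. So all of the $f_i$, and all of the sums $f_i+f_j$ with $i \neq j$, are equivalent to one another. Apply~\eqref{eq:two of three} to the pairs $(f_1,f_2)$ and $(f_1+f_2,\,f_3+f_4)$. This gives $f_1+f_2 \equiv 1$, and taking complements gives $f_3+f_4 \equiv 0$. Hence $0 \equiv 1$.
\end{proof}

On the other hand, some hypothesis on $J$ is needed in Theorems~\ref{thm:obstruction} and~\ref{thm:weak}. The proof below uses an algebraic analogue of Harte's spectral mapping theorem~\cite{Har}.

\begin{proposition}\label{prop:formal}
There exist a fully faithful functor $J \colon \Set \to \mathfrak{S}$ and a spectrum functor $\Phi$ for $J$ that is nonempty on every nonzero ring.
\end{proposition}

\begin{proof}
Let $\mathfrak{S}$ be the opposite of the category of functors $\Set \to \Set$ that are small colimits of representable functors. Put
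\[
J(Y) = \Set(Y,-) \qquad \text{and} \qquad \Phi(R) = \operatorname*{colim}_{C}\, \Set(\Spec C,-),
\]
where $C$ ranges over the commutative subrings of $R$. Then $J$ is fully faithful by the Yoneda Lemma. The object $\Phi(R)$ is the limit in $\mathfrak{S}$ of the $J(\Spec C)$, so $\Phi$ is a spectrum functor as in Proposition~\ref{prop:limit}. We must show that for $R \neq 0$, the two constant functions remain distinct in $\operatorname{colim}_C \Set(\Spec C,\two)$.

Let $H_C = \{\p \in \Spec C \mid \p R \cap C = \p\}$. Suppose that $S \subseteq C$ is multiplicatively closed and contains $1$, and that $I$ is an ideal of $C$ with $IR \cap S = \varnothing$. We claim that some $\q \in H_C$ contains $I$ and is disjoint from $S$. Choose an ideal $\q \supseteq I$ that is maximal subject to $\q R \cap S = \varnothing$. Maximality gives $\q R \cap C = \q$. If $A$ and $B$ are ideals of $C$ properly containing $\q$, then there exist $s \in AR \cap S$ and $s' \in BR \cap S$. Now $ss' \in sBR = BsR \subseteq BAR$, so $BA \not\subseteq \q$. Thus $\q$ is prime, which proves the claim.

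Taking $I=0$ and $S=\{1\}$ shows that $H_C \neq \varnothing$. For $C \subseteq C'$, restriction carries $H_{C'}$ into $H_C$. This map is onto: given $\p \in H_C$, apply the claim in $C'$ with $I = \p C'$ and $S = C \setminus \p$. So for a function $f \colon \Spec C \to \two$, the set $f(H_C)$ depends only on the class of $f$ in the colimit. This set distinguishes the two constants.
\end{proof}

We close with two limitations. First, the matrix rings cannot be removed from Corollary~\ref{cor:main}. There are domains $R$ with $R^2 \cong R^3$~\cite{Coh}. The zero ideals of the commutative subrings give a classical point of $\Sigma(R)$ for such a ring, although $\Sigma(\M_2(R))$ is empty. We have not characterized the individual rings whose spectrum is nonempty.

Second, Reyes~\cite{R21} also envisions a structure sheaf on the spectrum from which the ring can be recovered. We have constructed the underlying noncommutative set and its topology, but not such a sheaf. Theorem~\ref{thm:obstruction} shows that in an extensional theory, a properly infinite ring leaves only an empty space on which to put one. Corollary~\ref{cor:main} identifies the rings satisfying the rank condition as the largest class, closed under passage to matrix rings, on which this next step can be attempted.

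\end{document}
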